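\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dn}{{\downarrow}}
\title{Confluent Hasse diagrams with hidden sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein and Simons showed that a partial order has an upward confluent drawing with all sources visible from below and all sinks visible from above exactly when its dimension is at most two. We remove the condition on the sinks. We characterize the partial orders that can then be drawn, recognize them in polynomial time, and draw them with $O(n^2)$ features in an $O(n)\times O(n)$ grid. This answers their question about the single-source case. If the condition on the sources is removed as well, recognition is NP-complete.
\end{abstract}

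\section{Introduction}

A drawing of a partial order is useful only if a reader can follow its upward paths, and crossings make this harder. Confluent drawing~\cite{DEGM} avoids crossings by letting edges merge into shared tracks and separate again. Eppstein and Simons~\cite{ES} applied this style to Hasse diagrams. They required every minimal element to be visible from below and every maximal element to be visible from above, and proved that the posets with such drawings are those of dimension at most two.

The visibility requirement excludes many posets that have good drawings. Planar posets with a least element can have dimension three, though no more~\cite{TM}, and general planar posets have unbounded dimension~\cite{Kelly}; see~\cite{PD2} for recent work on their structure. Without confluence, the effect of the requirement is well understood: upward planarity can be tested in polynomial time for digraphs with one source~\cite{HL,BDMT}, and is NP-complete in general~\cite{GT}. Eppstein and Simons asked whether the single-source result extends to confluent drawings. The existing tests take the graph to be drawn as input, whereas for a confluent drawing the junctions and tracks must also be found. To our knowledge the question has remained open.

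We prove the following results.
\begin{itemize}
\item A poset has a confluent diagram with visible sources if and only if it has two linear extensions satisfying one condition that is weaker than being a realizer. These posets are also exactly the subposets of planar posets with a least element.
\item They can be recognized in polynomial time, and drawn with $O(n^2)$ junctions and segments in an $O(n)\times O(n)$ grid. These size bounds equal those of~\cite{ES} for dimension two, and the number of junctions is optimal in the worst case.
\item With no visibility requirement, recognition is NP-complete.
\end{itemize}
Unlike the algorithm of~\cite{ES}, ours does not minimize the number of junctions for each input, and its running time is a polynomial of high degree.

\section{Preliminaries}

\subsection{Posets and Pairs of Orders}

Posets are finite, subposets are induced, and $n$ is the size of the input poset. We write $\dn X$ for the down-set generated by $X$. Paths and components in a poset are those of its comparability graph. For an up-set $C$, let $N(C)=\dn C\setminus C$.

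Given two linear orders $<_1,<_2$ on a set, we write $x\prec y$, and say that $y$ \emph{dominates} $x$, if $x$ precedes $y$ in both. We say that $x$ is \emph{left} of $y$, and $y$ is \emph{right} of $x$, if $x<_1y$ and $y<_2x$. A relation applied to a set is meant to hold for all its elements. \emph{Mirroring} exchanges the two orders. We often use the following observation: if $x\prec x'$ and each of them is left or right of $y$, then they are on the same side of $y$. The two orders form a \emph{realizer} of a poset if $\prec$ is its strict order.

\subsection{Modular Decomposition}

A \emph{module} of a poset is a subset $Y$ such that each other element is below all of $Y$, above all of $Y$, or incomparable to all of $Y$. The nonempty modules that are nested with or disjoint from every other module form a tree, computable in polynomial time. The children of an internal node form a chain, an antichain, or a prime poset. If a realizer exists, then all realizers are obtained by independently choosing a left-to-right order of the children of each antichain node, and one of two mirror-image realizers at each prime node~\cite{Gallai,MS}. The sides of an incomparable pair are decided at the lowest node containing it, which we call the \emph{node of the pair}.

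We can therefore find in polynomial time a realizer with prescribed sides for some pairs, if there is one: we check consistency at prime nodes and acyclicity at antichain nodes (see also~\cite{KKKW}).

\subsection{Confluent Diagrams}

A \emph{confluent diagram} of $P$ is an upward planar drawing of a digraph whose vertices include $P$, such that for $a,b\in P$ there is a directed path from $a$ to $b$ exactly when $a\le b$. The other vertices are \emph{junctions}, at which the edges are bent to share a vertical tangent. The diagram is \emph{one-sided} if each minimal element is the top of an unbounded vertically monotone curve that otherwise avoids the diagram. It is \emph{two-sided} if the symmetric condition also holds for the maximal elements. If $P$ has a least element, deleting the junctions unreachable from it makes any diagram one-sided.

This definition allows a smooth track between comparable elements that do not form a cover. The wording in~\cite{ES} excludes such tracks, but the algorithm there produces them and the theorem there needs them. To see this, delete the center from the product of two three-element chains. The result has dimension two, and its cover graph, with an edge added between the least and greatest elements, is a subdivision of $K_{3,3}$. No two elements share two upper covers, so if all smooth tracks represented covers, independent covers would have disjoint tracks. A two-sided diagram would then contradict the Hanani--Tutte theorem, by which a graph drawn with independent edges disjoint is planar~\cite{Tutte}. We thus use the definition under which the theorem of~\cite{ES} holds.

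\section{Posets with One-Sided Diagrams}

Given two linear orders, an element $y$ \emph{respects} a set $K$ if it precedes $K$ in one of the orders or dominates $K$. A \emph{layout} of $P$ is a pair of linear extensions with the following property.
\begin{quote}
$(\star)$ If a component $K$ of $P\setminus\dn x$ has an element dominated by $x$, then every $y\le x$ respects $K$.
\end{quote}
Taking $y=x$ shows that in this situation $K\prec x$. Every realizer is a layout, and a layout restricts to a layout of every subposet. The three-dimensional crown, in which $b_{ij}$ covers $a_i$ and $a_j$, has the layout
\[
a_1\,a_2\,b_{12}\,a_3\,b_{23}\,b_{13},\qquad a_3\,a_2\,b_{23}\,a_1\,b_{12}\,b_{13}.
\]

For a down-set $D$, we call the components of $P\setminus D$ \emph{pieces}. The \emph{label} of an element $y$ is $A(y)=\{x\in D:x<y\}$. We call $D$ a \emph{core} of a pair of orders if
\begin{itemize}
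\item[(A1)] for $x\in D$ and every $y$, we have $x\prec y$ exactly when $x\in A(y)$, and
\item[(A2)] every element of $D$ respects every piece.
\end{itemize}
An element of $D\setminus N(E)$ is then left of the piece $E$, is right of $E$, or dominates $E$. An \emph{arrangement} is a pair of orders with core $D$, together with a linear ranking of the pieces by nondecreasing $|N(E)|$, such that
\begin{itemize}
\item[(A3)] each element of a piece ranked higher than $E$ is left of $E$, is right of $E$, or dominates $E$.
\end{itemize}
These three conditions use only the labels of the elements in the pieces. They therefore make sense when a piece $E$ is replaced by any nonempty set of labeled \emph{points} whose labels have union $N(E)$.

\begin{lemma}\label{lem:core}
\emph{(a)} If $t$ is $\prec$-maximal in a layout, then $\dn t$ is a core.

\emph{(b)} Two orders form a layout with core $D$ if and only if, with some ranking, they form an arrangement that restricts to a layout of each piece.
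\end{lemma}

\begin{proof}
(a) If $x\le t$, $x\prec y$ and $x\not\le y$, then $t$ is in the component of $x$ in $P\setminus\dn y$. So $t\prec y$, a contradiction. This proves (A1). For a piece with an element dominated by $t$, (A2) is $(\star)$. Any other piece lies on one side of $t$, because it is connected, so it follows $\dn t$ in one order.

(b) Take a layout with core $D$. Rank the pieces by $|N(E)|$, breaking ties by their last elements in $<_1$. If $f\in F$ dominates an element of another piece $E$, then $E\prec f$ by $(\star)$. Hence $N(E)\subseteq N(F)$ by (A1), and $E$ has lower rank than $F$. Together with the connectivity of the pieces this gives (A3).

Conversely, take such an arrangement. Its orders are linear extensions. Suppose that $u\prec x$ and $u\not\le x$. By (A1), $u$ lies in a piece $E$. Let $K$ be its component in $E\setminus\dn x$. Every $y\le x$ respects $K$: by (A2) if $y\in D$, by the layout of $E$ if $y\in E$, and otherwise by (A3), since the piece of $x$ must have higher rank than $E$. In particular $K\prec x$, so by (A1) all neighbors of $K$ in $D$ are below $x$. Thus $K$ is a whole component of $P\setminus\dn x$, and $(\star)$ holds.
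\end{proof}

The next proof uses extreme paths and the regions between them, which are standard tools for planar posets with a least element~\cite{TM,BMT}.

\begin{lemma}\label{lem:necessary}
A poset with a one-sided diagram has a layout.
\end{lemma}

\begin{proof}
Delete the junctions unreachable from $P$. Join a new lowest vertex $s$ to the minimal elements along their visibility curves, adding vertices where these cross. Perturb the vertices to distinct heights. Let $\lambda_x$ and $\rho_x$ be the leftmost and rightmost directed paths from $s$ to $x$. The paths $\rho_x$ form a tree, and we let $<_1$ be its left-to-right preorder. Let $<_2$ be the right-to-left preorder of the tree of paths $\lambda_x$.

If $u$ is lower than $x$, then $u<_1x$ exactly when $u$ is on or to the left of $\rho_x$, and $u<_2x$ exactly when $u$ is on or to the right of $\lambda_x$. So $x$ dominates precisely the other vertices of its \emph{shadow}, the closed region between $\lambda_x$ and $\rho_x$. In particular both orders extend $P$.

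Let $K$ be as in $(\star)$, and join its comparable elements by directed paths. The union of these paths is connected and avoids every path from $s$ to $x$, so it lies inside the shadow of $x$. Let $y\le x$ and let $\pi$ be a path from $y$ to $x$. Then $K$ lies in the shadow of $y$, or to the right of $\rho_y\pi$, or to the left of $\lambda_y\pi$. In the first case $K\prec y$. In the second case we claim that $y<_1k$ for every $k\in K$. This is immediate if $k$ is lower than $y$. If $k$ is higher and $\rho_k$ passed to the left of $y$, then $\rho_k$ would meet $\pi$. This would give a path to $k$ through $y$, contrary to the choice of $\rho_k$. The third case is symmetric.
\end{proof}

\begin{lemma}\label{lem:draw}
From a layout we can construct in polynomial time a one-sided diagram with $O(n^2)$ junctions and segments in an $O(n)\times O(n)$ grid.
\end{lemma}

\begin{proof}
As in~\cite{ES}, put the element with positions $i,j$ in the two orders at $(2i,2j)$. Choose a core $\dn t$ by Lemma~\ref{lem:core}, and repeat recursively in each piece. All pieces obtained are up-sets of $P$. The \emph{box} of a piece is its closed bounding rectangle.

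Let $K$ be a piece at any depth, contained in a piece $E$, and let $F$ be a sibling of $E$ of lower rank. By (A3), either $K$ has elements on both sides of $F$ and its box contains that of $F$, or $F$ precedes $K$ in one order. Consequently any two boxes are nested or disjoint. It also follows, using (A2) and (A3), that an element that does not respect $K$ belongs to a piece whose box lies in the box of $K$.

Direct the edges of the grid $\{0,\dots,2n\}^2$ toward larger coordinates, and delete every edge that leaves a box. If $u\prec x$ but $u\not\le x$, then the step of the recursion that separates them puts $u$ in a piece dominated by $x$. So there is no path from $u$ to $x$.

Now let $y<x$, or let $y$ be the origin. Call a box \emph{forbidden} if it does not contain $x$. By the second paragraph, $y$ lies in no forbidden box, and $x$ respects the piece of every forbidden box. Walk monotonically from $y$ toward $x$. If a step would enter a maximal forbidden box, then $x$ dominates that whole box, and we instead walk around it at distance one until we are diagonally beyond its top right corner. This detour meets no other forbidden box, because all corners have even coordinates. The walk reaches $x$ and never leaves a box, so it uses no deleted edge.

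Finally, delete the junctions that are on no path between elements of $P$, and rotate by $45^\circ$. The path from the origin to each minimal element is deleted, and provides its visibility curve.
\end{proof}

The first step in the proof of Lemma~\ref{lem:necessary} embeds $P$ in a planar poset with a least element. Since layouts restrict to subposets, the posets with one-sided diagrams are exactly the subposets of such planar posets.

\section{Finding a Layout}\label{sec:alg}

As in classical planarity tests~\cite{HT}, we solve each piece recursively and then fit the pieces together. Here, however, a piece may have exponentially many ways of meeting the rest of the poset, and we need a compact description of all of them.

Let $C$ be a connected up-set of $P$. The \emph{trace} of $w\in N(C)$ is $B(w)=\{c\in C:w<c\}$, and $w$ is an \emph{attachment} if $B(w)\ne C$. A \emph{side vector} marks each attachment left or right. A layout of $C$ \emph{serves} this vector if the traces of the left attachments are final segments of $<_2$ and those of the right attachments are final segments of $<_1$. Let $\Sigma(C)$ be the set of vectors served by some layout. It is closed under mirroring, and in each of its vectors the traces on either side are nested.

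In an arrangement, an attachment of a piece $E$ precedes $E$ in exactly one order. Let $L_E$ and $R_E$ be the sets of attachments that precede it in $<_1$ and in $<_2$, respectively. Marking these left and right gives a vector $\sigma_E$. If the arrangement is a layout, its restriction to $E$ serves $\sigma_E$.

A \emph{description} of a nonempty $\Sigma(C)$ partitions the attachments into a set of \emph{free} attachments and \emph{blocks} $W_1,\dots,W_r$, and lists the projection of $\Sigma(C)$ onto each block. We require that
\begin{itemize}
\item a vector belongs to $\Sigma(C)$ whenever its restriction to each block is listed, and
\item each trace from $W_i$ strictly contains the union of the traces from $W_{i+1},\dots,W_r$.
\end{itemize}

We add a least element to $P$, which does not affect the existence of a layout, and ask whether $\Sigma(P)$ is nonempty. We use three procedures. The first is run at most once for each set $C$, and its result is stored. All proofs are deferred to Section~\ref{sec:correct}.

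\paragraph{1. Describing $\Sigma(C)$.}
If three traces are pairwise incomparable, report that $\Sigma(C)$ is empty. Otherwise sort the attachments by increasing size of trace. Procedure~2 decides whether prescribed sides for an initial segment of this sequence extend to a vector of $\Sigma(C)$. Use it to find some $\sigma_0\in\Sigma(C)$, or report that there is none.

Start with all attachments in one block. To process a block, fix the attachments before it according to $\sigma_0$, and list the extendable assignments to longer and longer initial segments of the block. If one of them switches twice between agreeing and disagreeing with $\sigma_0$, compute the set $U$ of Lemma~\ref{lem:neck}. The attachments of the block with trace $U$ become free. Those with larger traces and those with smaller traces form new blocks, which are processed in turn.

\paragraph{2. Extending prescribed sides.}
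Form a poset $C^+$ from $C$ as follows. Add the attachments as an antichain, each below its trace. Add an element $o$ below all of $C$, and elements $a,b$ below $o$. Put $a$ below every attachment not prescribed to be right, and $b$ below every attachment not prescribed to be left.

Let $M$ be an inclusion-minimal trace chosen as in Lemma~\ref{lem:count}, or $M=C$ if there are no attachments. For each $t\in M$, use Procedure~3 to test whether $C^+$ has a layout with core $D=(C^+\setminus C)\cup\dn t$. Accept if some test succeeds.

\paragraph{3. Testing a core.}
The pieces are the components $E$ of $C\setminus\dn t$. Their attachments and traces are the same in $C^+$ as in $P$. Describe each $\Sigma(E)$ by Procedure~1, and fail if one is empty. In the rest of this procedure, labels and the sets $N(E)$ are taken in $C^+$. A \emph{group} consists of all pieces with the same set $N=N(E)$.

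Build a poset $Q$ containing $D$, a point $\tau_N$ with label $N$ for each group, and a point $(E,A)$ with label $A$ for each piece $E$ and each union $A\ne N(E)$ of one or more labels of $E$. We regard $\tau_N$ as a point of every piece of its group. For distinct elements of $Q$:
\begin{itemize}
\item $x\in D$ is below $g$ if $x\in A(g)$;
\item a point $p$ of $E$ is below $g$ if $N(E)\subseteq A(g)$, or if $g$ is a point of $E$ and $A(p)\subseteq A(g)$.
\end{itemize}
The traces of $E$ form two chains, so every union of labels is a union of two labels, and $Q$ has polynomial size. The points of $E$ not above an attachment $w$ have a greatest element. In a realizer of $Q$, therefore, $w$ is left of all of them or right of all of them. This defines $\sigma_E$, $L_E$ and $R_E$.

The \emph{gap} of a point $(F,A)$ is the nonempty set $N(F)\setminus A$. A realizer is \emph{valid} for a group if $\sigma_E\in\Sigma(E)$ for each of its pieces, and the group can be ranked so that, whenever $E$ is lower than $F$, each gap $G$ of $F$ satisfies
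\begin{equation}\label{eq:gap}
R_E\subseteq G\subseteq R_F\qquad\text{or}\qquad L_E\subseteq G\subseteq L_F.
\end{equation}
We test this by repeatedly removing a piece that may be ranked below all remaining ones.

For each group and each piece $E_0$ in it, form $Q[E_0]$ by adding an element $\tau'<\tau_N$. It has the same relations as $\tau_N$, except that it is incomparable with the points $(F,A)$ of the other pieces of the group. For each block of $E_0$, try the listed vectors to find a realizer of $Q[E_0]$ inducing one of them. Combine these by Lemma~\ref{lem:mix} into a realizer with $\sigma_{E_0}\in\Sigma(E_0)$, taking any realizer if there are no blocks. Test whether it is valid for the group. Succeed if for every group some choice of $E_0$ gives a valid realizer.

\section{Algorithm Correctness and Running Time}\label{sec:correct}

\subsection{Splitting a Block}

The following lemma is the reason that short descriptions exist.

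\begin{lemma}\label{lem:neck}
Let $\sigma,\sigma'\in\Sigma(C)$, and let $\delta(w)$ record whether they agree at $w$. Suppose that attachments $w_1,w_2,w_3$ have traces $B_1,B_2,B_3$ of nonincreasing size and that $\delta(w_1)\ne\delta(w_2)\ne\delta(w_3)$. Then we can compute in polynomial time a set $U$ with $B_3\subseteq U\subseteq B_1$, comparable under inclusion with every trace, that has the following property. For any $\alpha,\beta\in\Sigma(C)$, every vector that agrees with $\alpha$ on traces strictly containing $U$ and with $\beta$ on traces strictly contained in $U$ belongs to $\Sigma(C)$.
\end{lemma}

\begin{proof}
Incomparable traces always have opposite sides, and hence equal values of $\delta$. So $B_1\supseteq B_2\supseteq B_3$. Call a layout of $C$ \emph{full} if it serves some vector. In a full layout every trace is closed upward under $\prec$.

\medskip\noindent\emph{A quasi-order.}
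An \emph{escape} for $u$ from $v$ is a path in $C\setminus\dn v$ from $u$ to an element of a trace that does not contain $v$. Write $u\sqsubseteq v$ if there is no escape. Then every trace containing $u$ contains $v$. Elements in the same component of $C\setminus\dn v$ either all have escapes or all have none. By $(\star)$, $u\prec v$ in a full layout implies $u\sqsubseteq v$.

The relation is transitive. Suppose that $u\sqsubseteq v\sqsubseteq x$ and $u$ escapes from $x$ to a trace $B$. Then $v\notin B$, so the path meets $\dn v$. This gives an escape for $v$ from $x$, a contradiction.

Let $H$ be the graph of $\sqsubseteq$-incomparable pairs. In a full layout the ends of an edge of $H$ are left and right of each other. We claim that if $uv$ and $u'v$ are edges and $u\sqsubseteq u'$, then $u$ and $u'$ are on the same side of $v$. Follow an escape for $u$ from $v$, ending at $c$ in a trace $B$. If it meets $\dn u'$, stop at the first meeting and step to $u'$ instead. Each element $y$ visited has $y\sqsubseteq u'$ and $y\not\sqsubseteq v$, so it is adjacent to $v$ in $H$. The path therefore stays on one side of $v$, which proves the claim if it ends at $u'$. Otherwise $c\sqsubseteq u'$ gives $u'\in B$. Then $c$ and $u'$ both follow $v$ in an order in which $B$ is a final segment, and the claim again holds.

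Fix layouts serving $\sigma$ and $\sigma'$, and let $\delta$ also record whether they agree on an edge of $H$. By the claim, $\delta$ is constant along induced paths of $H$. An edge with exactly one end in $B_i$ has value $\delta(w_i)$. A shortest path from $C\setminus B_1$ to $B_2$ would begin with value $\delta(w_1)$ and end with value $\delta(w_2)$, so there is no such path.

Let $Z$ be the union of the components of $H$ that meet $C\setminus B_1$, and let
\[
X_0=\{u:u\sqsubseteq z\text{ for some }z\in Z\}.
\]
Each element outside $Z$ is $\sqsubseteq$-comparable with all of $Z$, so $X_0\sqsubseteq C\setminus X_0$. An element of $B_2$ is strictly above $C\setminus B_1$ in this quasi-order. By transitivity, being strictly above propagates along the edges of $H$ to all of $Z$. Thus $X_0\cap B_2=\emptyset$. In one of our two layouts, call it $\Delta$, the attachments $w_2$ and $w_3$ have opposite sides. In $\Delta$ we have $C\setminus B_2\prec B_3$, and so $X_0\prec B_3$.

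\medskip\noindent\emph{The cut.}
Call the components of $C\setminus\dn B_3$ \emph{branches}; they are up-sets. Let $X$ be the down-set generated by $X_0$ and the branches that meet $X_0$. Set $U=C\setminus X$ and $S=X\cap\dn B_3$. These sets can be computed without knowing the layouts.

Every branch meeting $X$ lies in $X$. A branch meeting $X_0$ is connected and avoids $\dn v$ for each $v$ outside it. Hence the two relations proved for $X_0$ extend to $X$: we have $X\sqsubseteq U$, and $X\prec B_3$ in $\Delta$. Therefore $B_3\subseteq U\subseteq B_1$, and every trace meeting $X$ contains $U$.

For $v\in U$ let $T(v)=X\cap\dn v$, which is a subset of $S$. If $v\notin B_3$ then $T(v)=S$, since an element of $S\setminus\dn v$ would escape to $B_3$. So if $u\in T(v')\setminus T(v)$, then $v\in B_3$. In $\Delta$ we then have $u\prec v$, and $(\star)$ gives $v'\prec v$. It follows that the values of $T$ form a chain $T_1\supsetneq\dots\supsetneq T_k$, and that the classes $U_j=\{v:T(v)=T_j\}$ satisfy $U_1\prec\dots\prec U_k$ in $\Delta$. We need three consequences.
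\begin{itemize}
\item Different classes are incomparable in $C$, since $v<v'$ implies $T(v)\subseteq T(v')$.
\item A trace that meets a class contains all later classes.
\item Each class meets $B_3$. Indeed, by nesting some element of $B_3$ is above all of $S$, so $T_1=S$ and $U_1$ meets $B_3$. The other classes lie in $B_3$.
\end{itemize}

\noindent\emph{Gluing.}
Take layouts $\Delta_\alpha,\Delta_\beta$ serving $\alpha,\beta$. In both orders list $X,U_1,\dots,U_k$ consecutively, ordering $X$ as in $\Delta_\alpha$ and each $U_j$ as in $\Delta_\beta$. These are linear extensions in which all traces are final segments as required, with $U$ final in both. It remains to check $(\star)$ for an element $x$ and a component $K$.

If $x\in X$, then $K\prec x$ in $\Delta_\alpha$. So $K$ misses $B_3$ and, being an up-set, misses $\dn B_3$. It thus lies in a branch inside $X$, and $(\star)$ is inherited from $\Delta_\alpha$.

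Let $x\in U_j$. If $K\subseteq U_j$, then $(\star)$ follows from $\Delta_\beta$ and the fact that $X$ precedes $K$. Otherwise $K$ is a component of $(X\setminus T_j)\cup U_1\cup\dots\cup U_{j-1}$. It is dominated by $U_j$, so we need only consider $y\in T_j$. Choose $z\in U_j\cap B_3$. Then $K$ is also a component of $C\setminus\dn z$, and in $\Delta_\alpha$ the element $z$ follows $X$ in one order. Either $z$ precedes $K\cap X$ in the other order, and so does $y$, or $z$ dominates an element of $K$, and $y$ respects $K$. Thus in $\Delta_\alpha$ either $y$ precedes $K\cap X$ in one order, or $y$ dominates $K$. In the latter case $K\subseteq X$, since $y$ is below $U_1\cup\dots\cup U_{j-1}$. In both cases $y$ respects $K$ in the new orders.
\end{proof}

\subsection{Testing a Core}

In this subsection $C^+$ and $D$ are fixed. Given two orders on $D$, side vectors for the pieces, and a ranking, we define their \emph{tidy placement}. The \emph{$1$-anchor} of a point $c$ of $E$ is the $<_1$-first element of $R_E\setminus A(c)$, if there is one. Its \emph{$2$-anchor} is the $<_2$-first element of $L_E\setminus A(c)$. In order $i$, the points of $E$ with a common $i$-anchor form a consecutive \emph{bunch} just before that anchor. Those with no $i$-anchor form a bunch just after the last element of $N(E)$. Among bunches on the same side of the same element, those of lower rank are nearer to it. The order within a bunch is arbitrary.

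\begin{lemma}\label{lem:tidy}
The tidy placement obtained from an arrangement is an arrangement with the same side vectors. It remains one if we add to a piece points whose labels are unions of its labels. In it, an element $y$ of $D$ or of a piece ranked higher than $E$ dominates $E$ exactly when $N(E)\subseteq A(y)$.
\end{lemma}

\begin{proof}
In the given arrangement, the $i$-anchor of $c\in E$ is the first element of $N(E)$ after $c$ in order $i$. So tidying does not change the order between a point of $E$ and an element of $N(E)$. Let $y$ belong to $D\setminus N(E)$ or to a piece $F$ of higher rank. To obtain (A1)--(A3) it suffices, up to mirroring, to prove two facts.

First, if $y$ follows $E$ in order $i$, it still does afterward. This is clear if $y\in D$ or if $y$ has an $i$-anchor. Otherwise it can fail only if the last element $w$ of $N(E)$ follows $N(F)$ in order $i$. Then $w\notin N(F)$ and $w<_iy$, so $w$ follows $F$ in the other order. Thus $w$ dominates $N(F)$, and $N(F)\subseteq\dn w\setminus\{w\}\subsetneq N(E)$, contrary to the ranking.

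Second, if $y$ is left of $E$, it does not end up between two points of $E$ in $<_1$. If $R_E$ is empty, then $E$ becomes a single bunch. Otherwise the first bunch of $E$ is at the first element $w$ of $R_E$, and originally $y<_1w$. This settles the case $y\in D$. If $y\in F$, then $y$ is placed before that bunch unless it has a $1$-anchor later than $w$. But in that case $w$ would lie between two points of $F$ in $<_1$, and so would belong to $N(F)$, contrary to the choice of the anchor.

A point labeled by a union joins, in each order, the last of the bunches of its constituents. It therefore dominates exactly the elements of $D$ in that union. In each order it precedes or follows all of any lower-ranked piece, and it follows it in at least one. As it creates no new bunch, the other conditions are unaffected. The last assertion follows from the placement rule and (A1).
\end{proof}

\begin{lemma}\label{lem:Q}
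If $C^+$ has a layout with core $D$, then each group has a piece $E_0$ such that some realizer of $Q[E_0]$ is valid for that group. Conversely, from a realizer of $Q$ valid for all groups, and layouts of the pieces serving its vectors $\sigma_E$, we can construct a layout with core $D$.
\end{lemma}

\begin{proof}
Tidy the arrangement given by Lemma~\ref{lem:core}. Replace each piece by one point for each union of its labels, ordering each bunch by label size. Within a piece, domination is now inclusion of labels, and between pieces it is described by Lemma~\ref{lem:tidy}. In each group keep the point with label $N$ of the highest piece as $\tau_N$. In the group under consideration, also keep that of the lowest piece $E_0$ as $\tau'$, using a duplicate if there is only one piece. Deleting the other points with full labels leaves a realizer of $Q[E_0]$.

To check~\eqref{eq:gap}, consider a point $y$ of $F$ with gap $G$ before this deletion. It does not dominate $E$, so suppose that it is left of $E$. Then $y$ follows $N$ in $<_2$, so every element of $G$ is right of $y$, and $G\subseteq R_F$. Every element of $R_E$ follows some point of $E$ in $<_1$, and hence follows $y$, so $R_E\subseteq G$.

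For the converse, rank the pieces by $|N(E)|$, using the valid ranking within each group. Restrict the realizer to $D$ and the points of one piece, or of two pieces from different groups. This is an arrangement. Indeed, each element of $N(E)$ precedes $E$ in one order. Any other element of $D$, and any point of the higher piece, is either above all points of $E$ or incomparable with all of them, and in the latter case they all lie on the same side of it as $\tau_{N(E)}$.

Now form the tidy placement of the actual elements. The relative position of two elements depends only on the orders of $D$ and the data of their own pieces. So Lemma~\ref{lem:tidy} gives (A1), (A2), and (A3) between different groups. Within a group, let $E$ be lower than $F$ and let $y\in F$. If $A(y)=N$, then $y$ dominates $E$. Otherwise suppose that $R_E\subseteq N\setminus A(y)\subseteq R_F$. Then $y$ has no $2$-anchor, and it has a $1$-anchor no later than any $1$-anchor of $E$. So $y$ is left of $E$. The other case is symmetric.

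Finally, in a layout of $E$ serving $\sigma_E$ the sets $A(c)\cap R_E$ increase along $<_1$, and the sets $A(c)\cap L_E$ increase along $<_2$. We can therefore order the bunches internally so as to reproduce this layout, and apply Lemma~\ref{lem:core}.
\end{proof}

The next lemma lets us treat different groups, and different blocks, separately.

\begin{lemma}\label{lem:mix}
In a poset, let $\Pi_1,\dots,\Pi_k$ be sets of ordered incomparable pairs, and let $\tau_1,\dots,\tau_k$ be elements, such that
\begin{itemize}
\item both members of each pair in $\Pi_i$ are strictly below $\tau_i$;
\item no second member of a pair in $\Pi_i$ is below or equal to a first member of a pair in $\Pi_i$; and
\item for $i<j$, each pair in $\Pi_j$ has a member that is not below $\tau_i$.
\end{itemize}
Given realizers $\Theta_1,\dots,\Theta_k$, we can find in polynomial time a realizer that agrees on each $\Pi_i$ with $\Theta_i$ or with its mirror image.
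\end{lemma}

\begin{proof}
Consider the nodes of the pairs of $\Pi_i$ in the modular decomposition. Such a node that does not contain $\tau_i$ lies wholly below $\tau_i$, and so is not the node of a pair of any later $\Pi_j$.

At most one of these nodes contains $\tau_i$. Suppose that $Y\subsetneq Y'$ both do, and are the nodes of $(w,p)$ and $(w',p')$. Let $Z$ be the child of $Y'$ containing $Y$. If $p'\notin Z$, then $p'<\tau_i$ gives $p'<w$. If $p'\in Z$, then $w'\notin Z$, and $w'<\tau_i$ gives $w'<p'$. Both are impossible. Moreover, this one node is prime: its pair is incomparable, while one member of the pair is below $\tau_i$ and in a different child from it.

Process $i=k,\dots,1$. At step $i$ at most one node of $\Pi_i$ has already been assigned, and it is prime. Mirror $\Theta_i$ if necessary to agree there, and copy its choices at all nodes of $\Pi_i$. Make the remaining choices arbitrarily.
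\end{proof}

\begin{lemma}\label{lem:three}
Given descriptions for the pieces, Procedure~3 decides in polynomial time whether a layout with core $D$ exists. If so, it yields a realizer of $Q$ valid for all groups.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:mix} twice, to pairs $(w,p)$ consisting of an attachment of a piece and a point of that piece not above it.

First partition these pairs by group, sort by $|N|$, and use the elements $\tau_N$. A point of a later group is not below $\tau_N$, so the hypotheses hold. Validity depends only on the side vectors and is invariant under mirroring. Hence, if the procedure succeeds, we obtain a realizer valid for all groups, and Lemma~\ref{lem:Q} gives a layout.

Second, partition the pairs of $E_0$ by the blocks $W_1,\dots,W_r$, omitting free attachments. Let $\tau_r=\tau_N$. For $i<r$ let $\tau_i=(E_0,A_i)$, where $A_i$ is the union of the labels of the elements that lie in no trace from a later block. By the definition of a description, $A_i$ contains $W_i$, contains every label that omits an element of $W_i$, and is disjoint from the later blocks. The hypotheses again hold. So the procedure finds a realizer of $Q[E_0]$ with $\sigma_{E_0}\in\Sigma(E_0)$ whenever one exists.

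By Lemma~\ref{lem:Q} it remains to show that if $Q[E_0]$ has a realizer $\Theta^*$ valid for the group, then every realizer $\Theta$ with $\sigma_{E_0}\in\Sigma(E_0)$ is valid for it.

Let $F\ne E_0$ be in the group. In any realizer of $Q[E_0]$, a point $y=(F,A)$ left of $\tau'$ follows $N$ in $<_2$. Its gap is therefore a $<_1$-final segment of $N$ contained in $R_F$, and we call it a \emph{right gap}. Points right of $\tau'$ have \emph{left gaps}. Two gaps of $F$ are of the same kind exactly when they intersect. So $\sigma_F$ is the same in $\Theta$ and $\Theta^*$ up to mirroring, and belongs to $\Sigma(F)$.

Working in $\Theta$, write $E\le_RF$ if $R_E$ is contained in every right gap of $F$, and define $\le_L$ symmetrically. Each $w\in R_{E_0}$ is right of a point $p<\tau'$ of $E_0$. A point $y$ as above is incomparable with $p$, so it is left of $p$, and hence of $w$. Thus $E_0\le_RF$, and likewise $E_0\le_LF$. For two other pieces with right gaps, the points having these gaps form two mutually incomparable chains. One chain is left of the other, so the same argument shows that the pieces are comparable under $\le_R$. Hence $\le_R$ is a total preorder on the pieces other than $E_0$ that have right gaps, and similarly for $\le_L$.

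Suppose that $E,F\ne E_0$ both have gaps of both kinds, and that $E$ is lower in the valid ranking for $\Theta^*$. We claim that $E\le_RF$ and $E\le_LF$. This is immediate if passing to $\Theta$ mirrors both of their vectors or neither. If it mirrors exactly one, then $L_E\subseteq R_F$. Now $F\le_RE$ would give $L_E\subseteq R_F\subseteq R_E$, which is impossible. So $E\le_RF$, and symmetrically $E\le_LF$.

Rank the pieces with both kinds of gap as for $\Theta^*$. Insert those with only right gaps according to $\le_R$, those with only left gaps according to $\le_L$, and those with no gaps anywhere. Put $E_0$ first. This ranking satisfies~\eqref{eq:gap}.
\end{proof}

\subsection{The Recursion}

\begin{lemma}\label{lem:two}
Procedure~2 accepts exactly when the prescribed sides extend to a vector of $\Sigma(C)$.
\end{lemma}

\begin{proof}
Take a layout of $C^+$ with core $D$, mirrored so that $a$ is left of $b$. Each attachment is left or right of $o$. One that is left of $o$ precedes $C$ in $<_1$, so by (A1) its trace is final in $<_2$, and symmetrically on the right. An attachment prescribed to be left is above $a$ and incomparable with $b$. It is therefore left of $b$, and hence left of $o$. The symmetric statement holds on the right. So the restriction to $C$ serves an extension of the prescribed sides.

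Conversely, take a layout of $C$ serving an extension. For the first order on $C^+$, list $a$, the prescribed left attachments, $b$, the remaining left attachments, and $o$, keeping the attachments in sorted order. Then list $C$ in its first order, inserting each right attachment just before its trace, with ties in reverse sorted order. Define the second order symmetrically, exchanging $a$ with $b$ and left with right.

Each element of $C^+\setminus C$ is now dominated by exactly the elements above it, and precedes $C$ in one order. So if $u\prec x$ and $u\not\le x$, then $u,x\in C$. The component $K$ of $u$ in $C\setminus\dn x$ is dominated by $x$, so its neighbors outside $C$ are below $x$, and $K$ is also a component of $C^+\setminus\dn x$. Hence $(\star)$ holds. The set $M$ is a final segment of one order on $C$. Its last element $t$ in that order is $\prec$-maximal, and Lemma~\ref{lem:core}(a), applied to $C$, shows that $D$ is a core.
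\end{proof}

\begin{lemma}\label{lem:count}
The traces $M$ can be chosen so that Procedure~1 is called on only $O(n^3)$ sets.
\end{lemma}

\begin{proof}
With each set $C$ we keep two down-sets $(Z,Z')$ of $P$, each principal or empty, and each disjoint from $C$. We maintain that $N(C)\subseteq Z\cup Z'$ and that the traces of $N(C)\setminus Z$ are nested. Then $C$ is a component of $P\setminus(Z\cup Z')$, which gives the bound. Initially $C=P$ and both down-sets are empty.

Choose $M$ to be a minimal trace contained in all traces of $N(C)\setminus Z$. For $t\in M$ and a component $E$ of $C\setminus\dn t$, we have $N(E)\subseteq N(C)\cup\dn t\subseteq\dn t\cup Z$. An element of $N(E)\setminus\dn t$ belongs to $N(C)$, and its trace in $C$ omits $t$. By minimality this trace is incomparable with $M$. No three traces are pairwise incomparable, so all such traces are nested, and they remain nested when restricted to $E$. The pair $(\dn t,Z)$ therefore works for $E$.
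\end{proof}

\begin{theorem}\label{thm:main}
A poset has a one-sided confluent diagram if and only if it has a layout. In polynomial time we can decide whether this holds and, if so, construct a diagram with $O(n^2)$ junctions and segments in an $O(n)\times O(n)$ grid. The number of junctions is worst-case optimal up to a constant factor.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:necessary} and~\ref{lem:draw} give the characterization. We prove the algorithm correct by induction on $|C|$. Lemmas~\ref{lem:three} and~\ref{lem:two} cover Procedures~3 and~2. In Procedure~1, Lemma~\ref{lem:neck} shows that splitting a block preserves both requirements on a description, and blocks remain intervals of the sorted sequence. By the first requirement, fixing the earlier attachments does not change the projection onto a block. Each split frees an attachment or increases the number of blocks, so there are $O(n)$ splits. At most $2n$ vectors switch at most once relative to $\sigma_0$, so all lists have size $O(n)$. With Lemma~\ref{lem:count}, the total time is polynomial.

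To construct a layout of $C$ serving a given $\sigma\in\Sigma(C)$, run Procedure~2 with all sides prescribed. Recursively construct layouts serving the resulting vectors $\sigma_E$, and combine them by Lemma~\ref{lem:Q}. The pieces are disjoint and omit $t$, so there are $O(n)$ such calls. Lemma~\ref{lem:draw} then gives the diagram.

Eppstein and Simons~\cite{ES} give two-dimensional posets whose two-sided diagrams need $\Omega(n^2)$ junctions, and this remains true after adding a least and a greatest element. Any diagram of a poset with these two elements becomes two-sided once the junctions on no path between them are deleted. So the same lower bound holds here.
\end{proof}

\section{Confluent Diagrams without Visibility}

\begin{theorem}
It is NP-complete to decide whether a poset has a confluent diagram.
\end{theorem}

\begin{proof}
For membership we use a standard sparsification argument (see~\cite{KNZ}). Given a diagram, weight its edges so that shortest directed paths are unique, and keep one shortest path for each cover. Any two of these paths meet in at most one subpath. Suppressing junctions with one incoming and one outgoing edge therefore leaves a diagram of size $O(n^4)$. A digraph is upward planar exactly when it is a spanning subgraph of a planar $st$-graph~\cite{DT}, so this gives a polynomial certificate.

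For hardness we reduce from upward planarity of directed acyclic graphs, which is NP-complete~\cite{GT}. Given $G$, subdivide each edge $e$ by a vertex $m_e$, and let $P$ be the reachability order of the result. An upward planar drawing of $G$ gives a diagram of $P$.

Conversely, take a diagram of $P$ and choose a path for each cover. We may choose the paths leaving each vertex of $G$ to form a tree, and likewise the paths entering it. If the paths for covers $(a,b)$ and $(c,d)$ meet, then $a\le d$ and $c\le b$. For $(u,m_e)$ and $(v,m_f)$ this forces $u=v$, and the same holds for $(m_e,u)$ and $(m_f,v)$. For $(u,m_e)$ and $(m_f,v)$ it forces $e=f$ or $u=v$, so one path ends where the other begins. Different trees therefore meet only at common roots or leaves. Splitting each tree, within a thin neighborhood, into monotone curves that share only their root gives an upward planar drawing of $G$.
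\end{proof}

\section{Conclusions}

The complexity of finding a confluent Hasse diagram is now known under each of the three visibility conventions. With sources and sinks visible, the problem is that of recognizing dimension two~\cite{ES}. With only the sources visible, or by duality only the sinks, it is that of finding a layout, and is still polynomial. With neither it is NP-complete.

Can a layout be found in nearly quadratic time? Can the number of junctions in a one-sided diagram be minimized efficiently? Does Theorem~\ref{thm:main} have an analogue in which every smooth track must represent a cover?

\end{document}
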